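\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sA}{\mathscr{A}}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title[A resolvent proof of Aristov's theorem]{The relation ``commutator equals function''
and a differential equation for the resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aristov identified the universal Arens--Michael algebra for the relation $xy-yx=h(y)$, with $h$
holomorphic, as an analytic Ore extension of a product of power series algebras. We give a short
proof of this theorem in full generality. The resolvent of $y$ satisfies a linear differential
equation whose singular points are the zeros of $h$. A single application of Gronwall's inequality
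then locates the spectrum of $y$ and yields the weights that define the power series algebras.
\end{abstract}

\maketitle

Let $h$ be a nonzero holomorphic function on a domain in $\CC$. The commutation relation
\begin{equation}\label{rel}
[x,y]=h(y)
\end{equation}
includes the defining relations of the Weyl algebra ($h=1$), of the two-dimensional nonabelian Lie
algebra ($h(y)=y$) and of the Jordan plane ($h(y)=y^2$). Transcendental functions $h$ come from
quantum groups. The relation makes sense in every \emph{Arens--Michael algebra}, that is, in every
complete Hausdorff algebra whose topology is given by submultiplicative seminorms, and one can ask
for its universal solution in this class.

The answer for $h(y)=y$ is due to Pirkovskii \cite[Proposition~5.2]{Pi}, who also introduced
analytic Ore extensions. The Jordan plane was treated by Pedchenko~\cite{Pe}. For earlier spectral
results on~\eqref{rel}, due to Turovskii, see the survey \cite[Sec.~3]{Sh}. The general problem was
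solved by Aristov~\cite{Ar}, whose result is Theorem~\ref{main} below.

The only earlier proof of the general case known to us is that of~\cite{Ar}. It describes, up to
equivalence, the family of continuous submultiplicative seminorms for which the derivation
$f\mapsto hf'$ is bounded. The spectrum of $y$ is located by means of the Singer--Wermer theorem.
Its points are separated by idempotents, and at a zero of order $k$ the norms of powers are
estimated by a recursion along residue classes modulo $k-1$. The converse estimate is a computation
with double series, and Mergelyan's theorem is applied twice.

The proof given here needs none of these steps. It rests on the observation that \eqref{rel} implies
a linear differential equation for the resolvent $R(z)=(z-y)^{-1}$, namely
$$
-h(z)R'(z)=[x,R(z)]+Q(z)R(z),
$$
in which $Q$ has no singularities in the domain of $h$. A solution cannot blow up where $h\ne0$, so
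the spectrum consists of zeros of $h$. At a simple zero the resolvent has at most a pole, and at a
zero $\lambda$ of order $k\ge2$ it is $O(\exp(c|z-\lambda|^{1-k}))$. These are three cases of one
inequality, and the theorem follows from it by Cauchy's formula.

This way of bounding solutions near a singular point is classical; see Birkhoff~\cite{Bi}. The
passage from growth to coefficients, and the computation of $[x,f(y)]$ from the Cauchy integral, are
also standard. From~\cite{Ar} we keep the construction of the algebra, the elementary inequality
behind~\eqref{shift}, and the last step, in which the functional calculus is extended by continuity
and the universal property of the Ore extension is applied. No result proved in~\cite{Ar} is used.
Apart from textbook analysis, we quote only the two constructions needed to state the theorem: the
holomorphic functional calculus and the analytic Ore extension.

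\subsection*{The universal algebra and statement of the theorem}

Algebras are complex and unital, the zero algebra being allowed, and homomorphisms preserve units.
We write $\cO(W)$ for the algebra of holomorphic functions on an open set $W\subset\CC$, which need
not be connected.

If $b$ is an element of a Banach algebra, $\Sp b\subset W$ and $f\in\cO(W)$, then
\begin{equation}\label{cauchy}
f(b)=\frac1{2\pi i}\int_\Gamma f(z)(z-b)^{-1}\,dz,
\end{equation}
where $\Gamma$ is a cycle surrounding $\Sp b$ in $W$. An Arens--Michael algebra $B$ is the projective
limit of its Banach completions $B_p$ with respect to the continuous submultiplicative seminorms~$p$,
and $\Sp b=\bigcup_p\Sp b_p$, where $b_p$ is the image of $b$ in $B_p$ \cite[\S5]{Mi}. In this case
$f(b)$ is defined by $f(b)_p=f(b_p)$. The map $f\mapsto f(b)$ is a homomorphism taking the identity
function to $b$. It is compatible with shrinking $W$, and $\varphi(f(b))=f(\varphi(b))$ for every
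continuous homomorphism $\varphi$ of Arens--Michael algebras.

A derivation $d$ of an Arens--Michael algebra $A$ is \emph{$m$-localizable} if $A$ has a defining
family of submultiplicative seminorms, each of which satisfies an estimate $\|da\|\le C\|a\|$.
For such $d$, Pirkovskii constructs the \emph{analytic Ore extension} $\cO(\CC,A;d)$ on the space
$A\mathbin{\widehat\otimes}\cO(\CC)$. It comes with the element $x=1\otimes z$ and the continuous
homomorphism $\eta\colon a\mapsto a\otimes1$.

\begin{proposition}[{\cite[Sec.~4.1, Propositions 4.3--4.6, Remark~4.6]{Pi}}]\label{ore}
If $d$ is $m$-localizable, then $\cO(\CC,A;d)$ is an Arens--Michael algebra in which
$[x,\eta(a)]=\eta(da)$ for $a\in A$. Given an Arens--Michael algebra $B$, an element $X\in B$ and a
continuous homomorphism $\nu\colon A\to B$ with $[X,\nu(a)]=\nu(da)$ for $a\in A$, exactly one
continuous homomorphism $\tau\colon\cO(\CC,A;d)\to B$ satisfies $\tau(x)=X$ and $\tau\eta=\nu$.
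\end{proposition}

For $s\in(0,\infty]$ and integers $r\ge1$, $n\ge0$, put
$$
w_n(r,s)=\frac{r^n}{n!^s}\quad(s<\infty),\qquad
w_n(r,\infty)=\begin{cases}1,&n\le r,\\ 0,&n>r.\end{cases}
$$
Let $\sA_s$ be the space of formal series $a=\sum_{n\ge0}a_nt^n$ for which all the seminorms
$$
\|a\|_{r}=\sum_{n\ge0}|a_n|\,w_n(r,s)
$$
are finite. In particular, $\sA_\infty=\CC[[t]]$. (For finite $s$, allowing all real $r>0$, as
in~\cite{Ar}, gives the same space and topology.) Since $w_{m+n}\le w_mw_n$, the seminorms are
submultiplicative and $\sA_s$ is an Arens--Michael algebra. Since $w_n^{1/n}\to0$, it contains every
series with positive radius of convergence.

Now fix a domain $U\subset\CC$ and a nonzero $h\in\cO(U)$. The zero set $Z=\{\lambda_j:j\in J\}$ of
$h$ is discrete and at most countable. Denote the order of $\lambda_j$ by $k_j$, put
$s_j=1/(k_j-1)\in(0,\infty]$, and define
$$
\sA=\prod_{j\in J}\sA_{s_j},\qquad y=(\lambda_j+t)_{j\in J},\qquad
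\delta=\prod_{j\in J}\delta_j,\quad \delta_j=h(\lambda_j+t)\frac{d}{dt}.
$$
Here $h(\lambda_j+t)$ is the Taylor series of $h$ at $\lambda_j$. The topology of $\sA$ is given by
the seminorms $\|\cdot\|_{j,r}$ obtained by applying $\|\cdot\|_r$ to the $j$th component. If $J$ is
empty, then $\sA=\{0\}$.

\begin{theorem}[Aristov \cite{Ar}]\label{main}
Let $U$, $h$, $\sA$, $y$ and $\delta$ be as above.

\emph{(A)}~The map $\delta$ is an $m$-localizable derivation of $\sA$, so that the Arens--Michael
algebra $\cO(\CC,\sA;\delta)$ is defined. In this algebra, with $y$ standing for $\eta(y)$, we have
$\Sp y\subset U$ and $[x,y]=h(y)$.

\emph{(B)}~Let $X$ and $Y$ be elements of an Arens--Michael algebra $B$ with $\Sp Y\subset U$ and
$[X,Y]=h(Y)$. Then exactly one continuous homomorphism $\tau\colon\cO(\CC,\sA;\delta)\to B$ takes $x$
to $X$ and $y$ to $Y$.
\end{theorem}

In both parts of the proof we replace $U$ by a smaller set. Choose pairwise disjoint open discs
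$D_j\subset U$ centered at the points $\lambda_j$, and let $V=\bigcup_jD_j$. Taking Taylor series at
the centers, we regard $\cO(V)=\prod_j\cO(D_j)$ as a subalgebra of $\sA$. It is dense, because it
contains all families of polynomials. Under this identification $y$ is the identity function and
$\delta f=hf'$.

\subsection*{Proof of part~(A) of Theorem~\ref{main}}

It is enough to estimate $t^k\,d/dt$ on monomials, since the remaining factor of $h$ belongs to the
algebra.

\begin{proof}[Proof of Theorem~\ref{main}\,\textup{(A)}]
Fix $j$ and $r$, and write $k=k_j$, $s=s_j$, $w_n=w_n(r,s)$. Then
\begin{equation}\label{shift}
n\,w_{n+k-1}\le r^kw_n\qquad(n\ge0).
\end{equation}
For $k=1$ this holds because $w_n=0$ when $n>r$. For $k\ge2$ it holds because
$((n+1)\cdots(n+k-1))^s\ge n$. We have $h(\lambda_j+t)=t^kg$, where the series $g$ has positive
radius of convergence and so lies in $\sA_s$. Therefore, for $a\in\sA_s$,
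$$
\|\delta_ja\|_r\le\|g\|_r\sum_{n\ge0} n|a_n|\,w_{n+k-1}\le r^k\|g\|_r\,\|a\|_r.
$$
Thus the derivation $\delta$ maps $\sA$ to itself and is $m$-localizable.

If $z\notin Z$, then each series $(z-\lambda_j-t)^{-1}$ has positive radius of convergence, so $z-y$
is invertible in $\sA$. Hence $\Sp\eta(y)\subset\Sp y\subset Z\subset U$. In the completion with
respect to $\|\cdot\|_{j,r}$, the element $y$ becomes $\lambda_j+t$ with $t$ quasinilpotent, and a
holomorphic function of this element is given by its Taylor series at $\lambda_j$. This means that
\begin{equation}\label{fy}
f(y)=f\quad\text{in $\sA$}\qquad(f\in\cO(V)).
\end{equation}
In particular, $\delta y=h(y)$, and so $[x,\eta(y)]=\eta(h(y))=h(\eta(y))$.
\end{proof}

\subsection*{Proof of part~(B) of Theorem~\ref{main}}

The point is to show that the functional calculus of $Y$ is continuous in the topology of $\sA$.

\begin{proposition}\label{calc}
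Let $X$ and $Y$ be elements of a Banach algebra with $\Sp Y\subset U$ and $[X,Y]=h(Y)$.

\emph{(A)}~$\Sp Y=\{\lambda_j:j\in F\}$ for a finite set $F\subset J$.

\emph{(B)}~There are $K$ and $r$ such that $\|f(Y)\|\le K\sum_{j\in F}\|f\|_{j,r}$ for all
$f\in\cO(V)$.

\emph{(C)}~$[X,f(Y)]=h(Y)f'(Y)$ for all $f\in\cO(V)$.
\end{proposition}

For such $X$ and $Y$, put $R(z)=(z-Y)^{-1}$. Since $[X,R]=R[X,Y]R$ and $R'=-R^2$, we have
\begin{equation}\label{comm}
[X,R(z)]=h(Y)R(z)^2=-h(Y)R'(z).
\end{equation}

\begin{lemma}\label{growth}
Let $\lambda\in U$, and let $k\ge0$ be the order of vanishing of $h$ at $\lambda$. There are
$c,\varepsilon>0$ such that
\begin{equation}\label{gron}
\|R(\lambda+\rho u)\|\le\|R(\lambda+\varepsilon u)\|\,
\exp\Bigl(c\int_\rho^\varepsilon\frac{dv}{v^k}\Bigr)\qquad(0<\rho\le\varepsilon)
\end{equation}
whenever $|u|=1$ and the segment $(\lambda,\lambda+\varepsilon u]$ does not meet $\Sp Y$. The number
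$\varepsilon$ can be taken arbitrarily small.
\end{lemma}

\begin{proof}
The divided difference $q(z,\zeta)=(h(z)-h(\zeta))/(z-\zeta)$ is holomorphic on $U\times U$.
By~\eqref{cauchy}, the function $Q(z)=q(z,Y)$ is continuous on all of $U$. Multiplying the equality
$h(z)=h(Y)+Q(z)(z-Y)$ by $R(z)^2$ and using~\eqref{comm}, we obtain
$$
-h(z)R'(z)=[X,R(z)]+Q(z)R(z)\qquad(z\in U\setminus\Sp Y).
$$
Take any closed disc $|z-\lambda|\le\varepsilon$ in $U$ on which $h(z)/(z-\lambda)^k$ has no zeros.
There is a $c>0$ such that, at the points of this disc outside $\Sp Y\cup\{\lambda\}$,
$$
\|R'(z)\|\le\frac{2\|X\|+\|Q(z)\|}{|h(z)|}\,\|R(z)\|\le\frac{c}{|z-\lambda|^k}\,\|R(z)\|.
$$
Now \eqref{gron} is Gronwall's inequality along the segment from $\lambda+\varepsilon u$ to
$\lambda+\rho u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{calc}]
(A)~Suppose that some point of $\Sp Y$ is not in $Z$. As $Z$ is at most countable, some ray issuing
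from this point misses $Z$. Let $u$ be its direction and $\lambda$ the last point of the compact set
$\Sp Y$ on it. By~\eqref{gron} with $k=0$, the resolvent $R(\lambda+\rho u)$ stays bounded as
$\rho\to0$. This contradicts the inequality $\|R(z)\|\ge1/\operatorname{dist}(z,\Sp Y)$. So $\Sp Y$
is a compact subset of the discrete set $Z$, and hence is finite.

(B)~Take for $\Gamma$ in~\eqref{cauchy} a union of small circles about the points of $\Sp Y$, and
integrate the Taylor series of $f$ term by term:
\begin{equation}\label{res}
f(Y)=\sum_{j\in F}\sum_{n\ge0}\frac{f^{(n)}(\lambda_j)}{n!}\,b_{j,n},\qquad
b_{j,n}=\frac1{2\pi i}\int_{|z-\lambda_j|=\rho}(z-\lambda_j)^nR(z)\,dz.
\end{equation}
The Laurent coefficients $b_{j,n}$ do not depend on the small radius $\rho$. Fix $j\in F$ and write
$k=k_j$, $s=s_j$. By~(A), for small $\varepsilon$ the estimate~\eqref{gron} holds at $\lambda_j$ in
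every direction $u$. If $M$ is the maximum of $\|R(z)\|$ on the circle $|z-\lambda_j|=\varepsilon$,
then
$$
\|b_{j,n}\|\le M\rho^{n+1}\exp\Bigl(c\int_\rho^\varepsilon\frac{dv}{v^k}\Bigr)
\qquad(0<\rho\le\varepsilon).
$$
For $k=1$ the right-hand side is $M\varepsilon^c\rho^{n+1-c}$, and letting $\rho\to0$ gives
$b_{j,n}=0$ for $n\ge c$. For $k\ge2$ the integral is at most $\rho^{1-k}$, and the choice
$\rho=n^{-s}$ gives, for all large $n$,
$$
\|b_{j,n}\|\le M\,\frac{e^{cn}}{n^{sn}}\le M\,\frac{e^{cn}}{n!^s}.
$$
In both cases, for every integer $r\ge e^c$ there is a $K$ such that
$\|b_{j,n}\|\le Kw_n(r,s_j)$ for all $n\ge0$. Since $F$ is finite, $r$ and $K$ can be chosen
independently of $j$. Substitution in~\eqref{res} proves~(B).

(C)~By \eqref{cauchy}, \eqref{comm} and integration by parts,
$$
[X,f(Y)]=-\frac{h(Y)}{2\pi i}\int_\Gamma f(z)R'(z)\,dz
=\frac{h(Y)}{2\pi i}\int_\Gamma f'(z)R(z)\,dz,
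$$
which is $h(Y)f'(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,\textup{(B)}]
Apply Proposition~\ref{calc} to $X_p$ and $Y_p$ in each Banach completion $B_p$. Its part~(A) gives
$\Sp Y\subset Z\subset V$, so the homomorphism $\cO(V)\to B$, $f\mapsto f(Y)$, is defined. (If $Z$ is
empty, it follows that all the $B_p$, and hence $B$, are zero.) By part~(B), this homomorphism is
continuous in the topology inherited from $\sA$. As $\cO(V)$ is dense and $B$ is complete, it extends
to a continuous homomorphism $\nu\colon\sA\to B$, and $\nu(y)=Y$. By part~(C), the equality
$[X,\nu(a)]=\nu(\delta a)$ holds for $a\in\cO(V)$, and then by continuity for all $a\in\sA$.
Proposition~\ref{ore} now provides a continuous homomorphism $\tau$ with $\tau(x)=X$ and
$\tau\eta=\nu$. In particular, $\tau\eta(y)=Y$.

Let $\tau'$ be another continuous homomorphism with $\tau'(x)=X$ and $\tau'\eta(y)=Y$. By~\eqref{fy},
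$$
\tau'\eta(f)=\tau'\eta(f(y))=f(Y)=\nu(f)\qquad(f\in\cO(V)).
$$
Hence $\tau'\eta=\nu$ by density, and $\tau'=\tau$ by the uniqueness in Proposition~\ref{ore}.
\end{proof}

\end{document}
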